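\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof for fast robust regression with subquadratic samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
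\maketitle

\begin{abstract}
Consider linear regression with $d$-dimensional Gaussian covariates whose unknown covariance has condition number $\kappa$, when an adversary replaces an $\eps$-fraction of the samples. Adil, B{\l}asiok, Chen and Sridharan proved that if $\eps\kappa\lesssim1$, then prediction error $O(\sigma\sqrt{\eps\kappa})$ is attainable in near-linear time from $\tO(d/\eps^4)$ samples. We give a short, self-contained proof of this theorem. The algorithm filters the covariates once and then runs gradient descent with clipped residuals, and its analysis is a single inequality that telescopes. The same argument lowers the sample size to $d/\eps$, shortens the running time, and requires only a second moment of the noise.
\end{abstract}

\section{Introduction}

A single bad observation can move the least squares estimator arbitrarily far. Robust regression asks for estimators that tolerate many such observations, and in high dimension one also wants the sample size to be nearly linear in the dimension and the running time to be nearly linear in the input. We work in the strong contamination model.

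\begin{definition}[Robust linear regression]\label{def:model}
Let $(X_i,\eta_i)$, $i\in[n]$, be i.i.d.\ with $X_i\sim\cN(0,\Sigma)$ in $\R^d$ and $\eta_i$ independent of $X_i$, and put $Y_i=\ip{X_i,\beta}+\eta_i$. An adversary who sees everything replaces at most $\eps n$ of the pairs $(X_i,Y_i)$. The resulting pairs $(X_i',Y_i')$ are called \emph{$\eps$-corrupted samples}. The error of an estimate $\widehat\beta$ is $\|\widehat\beta-\beta\|_\Sigma$, where $\|u\|_\Sigma^2=u^\top\Sigma u$.
\end{definition}

\paragraph{Fast algorithms under unknown covariance.}
Suppose that $\mu I\preceq\Sigma\preceq LI$, let $\kappa=L/\mu$, and let $\sigma$ be the noise level. Cherapanamjeri et al.~\cite{CAT20} reached error $O(\sigma\kappa\sqrt\eps)$ in near-linear time when $\eps\kappa^2\lesssim1$. Jambulapati, Li, Schramm and Tian~\cite{JLST21} improved this to $O(\sigma\sqrt{\eps\kappa})$ when $\eps\kappa\lesssim 1$, with a sample size quadratic in $d$. The main theorem of Adil, B{\l}asiok, Chen and Sridharan~\cite[Theorem 1.2]{ABCS26} says that for Gaussian covariates $\tO(d/\eps^4)$ samples and time $\tO(nd\sqrt\kappa/\eps)$ are enough for this guarantee, if the noise is centered with variance $\sigma^2$ and fourth moment $O(\sigma^4)$.

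Their proof has two layers. The first is the analysis in~\cite{JLST21} of an algorithm that alternates between least squares and filtering of gradients. The second is a uniform bound on truncated fourth moments of the sample, obtained from two nested nets, a VC inequality and several Bernstein inequalities. It is natural to ask:
\begin{center}
\emph{Can the error $O(\sigma\sqrt{\eps\kappa})$ be reached without alternation and without fourth moments?}
\end{center}
We show that it can, and both layers disappear.

\begin{theorem}[Fast robust regression]\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. In Definition~\ref{def:model}, let $\mu I\preceq\Sigma\preceq LI$, $\kappa=L/\mu$, and $\E\eta_i^2\le\sigma^2$ with $\sigma>0$. Let $0<\eps\le c/\kappa$ and
\[
n\ge d/\eps .
\]
Given $n$ $\eps$-corrupted samples, with probability at least $9/10$, Algorithm~\ref{alg:main} stops in time
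\[
O\Big(nd\log^4n+nd\kappa\log\frac{1+\|\beta\|_\Sigma/\sigma}{\eps}\Big)=\tO(nd\kappa)
\]
and returns $\widehat\beta$ with $\|\widehat\beta-\beta\|_\Sigma=O(\sigma\sqrt{\eps\kappa})$.
\end{theorem}

Since $\kappa\le1/\eps\le\sqrt\kappa/\eps$, this contains~\cite[Theorem 1.2]{ABCS26}; see Table~\ref{tab}. As in~\cite[Section 2.1]{JLST21}, whose running time~\cite{ABCS26} inherits, $\tO$ absorbs the logarithm of the ratio between initial and final error. The algorithm is given $\mu,L,\eps,\sigma$, and uses the last two only to decide when to stop. The proof relies on three textbook probability inequalities and on no result from robust statistics. The lower bounds in~\cite{ABCS26} are separate results, which we do not revisit.

\begin{table}[h]
\centering
\caption{Near-linear-time guarantees for Gaussian covariates with unknown covariance}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
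\begin{tabular}{|l|c|c|c|c|}\hline
Paper & Samples & Running time & Error & Assumption\\\hline
\cite{CAT20} & $\tO(d/\eps)$ & $\tO(nd\kappa/\eps^6)$ & $\sigma\kappa\sqrt\eps$ & $\eps\kappa^2\lesssim1$\\\hline
\cite{JLST21} & $\tO(d/\eps)$ & $\tO(nd\sqrt\kappa)$ & $\sigma\kappa\sqrt\eps$ & $\eps\kappa^2\lesssim1$\\\hline
\cite{JLST21} & $\tO(d^2/\eps^3+d/\eps^4)$ & $\tO(nd\sqrt\kappa/\eps)$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\\hline
\cite{ABCS26} & $\tO(d/\eps^4)$ & $\tO(nd\sqrt\kappa/\eps)$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\\hline
Theorem~\ref{thm:main} & $d/\eps$ & $\tO(nd\kappa)$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\\hline
\end{tabular}
\end{table}

\section{Related Work}

\paragraph{Covariate filtering.}
The plan of filtering the covariates once and then applying an estimator that resists bad labels is due to Pensia, Jog and Loh~\cite{PJL25}, and theirs is the closest earlier approach. For unknown covariance of constant condition number they show that Huber regression after filtering has error $O(\sigma\sqrt\eps)$ in polynomial time. Related estimators are studied by Sasai and Fujisawa~\cite{SF21}, whose bounds depend on the condition number, and by Liu and Novikov~\cite{LN24} in the sparse setting. Our conditions (R1) and (R2) below are a variant of the subset eigenvalue conditions of~\cite{BJK15,PJL25}. What we add is a brief analysis in which this plan gives the error $\sigma\sqrt{\eps\kappa}$, the range $\eps\kappa\lesssim1$ and near-linear time together.

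\paragraph{Clipped gradients.}
Liu, Jain, Kong, Oh and Suggala~\cite{LJK23} run gradient descent with residuals clipped at an estimate of their current scale, and they measure progress in blocks of about $\kappa$ steps. We use both ideas. Their adversary may change labels but not covariates. The telescoping and averaging argument that we use is standard in convex optimization.

\paragraph{Fast filters.}
Near-linear-time spectral filters go back to Dong, Hopkins and Li~\cite{DHL19}, and one is also a subroutine in~\cite{JLST21,ABCS26}. Lemma~\ref{lem:filter} is therefore not new; we prove it to leave no black box. The proof combines the Schatten-norm potential of~\cite[Section 2.3]{DKK22}, the trace inequality of~\cite{JLT20} used there, and the familiar rule of deleting points with probability proportional to their scores~\cite{PBR19,DK23}.

\section{Technical Overview}

Let $\theta$ be the current estimate and $u=\beta-\theta$. The least squares gradient of a clean sample is, up to sign, $(\eta_i+\ip{X_i,u})X_i$. To filter these vectors one has to control $\sum_i\ip{X_i,u}^2X_iX_i^\top$, after truncation, for every $u$, and one has to filter again whenever $\theta$ moves. These two needs account for the two layers of the earlier proof.

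Both vanish if residuals are clipped to $[-\tau,\tau]$. Once the covariates have second moment matrix $O(L)I$, any $O(\eps n)$ samples contribute only $O(\tau\sqrt{\eps L})$ to the average gradient, by Cauchy--Schwarz, whatever $\theta$ and the labels are. So one filtering pass serves all iterates. We take $\tau$ proportional to a quantile of the current residuals, which gives $\tau\lesssim\sigma+\|u\|_\Sigma$ and leaves most samples unclipped.

Now split the descent direction at $\theta$ into its value $b$ at $\beta$, for the same $\tau$, and the difference $\Delta$. Clipping is monotone, so every sample, corrupted or not, contributes nonnegatively to $\ip{\Delta,u}$. The clean unclipped samples alone contribute $\Omega(\|u\|_\Sigma^2)$. The adversary can therefore hurt only through $b$, and
\[
|\ip{b,u}|\lesssim\tau\sqrt{\eps L}\,\|u\|\lesssim\sqrt{\eps\kappa}\,(\sigma+\|u\|_\Sigma)\,\|u\|_\Sigma .
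\]
The norm is converted once, at a cost of $\sqrt\kappa$. If $\eps\kappa$ is small, each step makes progress until $\|u\|_\Sigma\lesssim\sigma\sqrt{\eps\kappa}$.

\section{Preliminaries}

\subsection{Organization}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Appendix~\ref{app}, which that proof does not use, gives a brief derivation of the fourth-moment bound of~\cite{ABCS26}.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The symbols $O(\cdot)$ and $\lesssim$ hide absolute constants. Clipping at level $\tau\ge0$ is the map $\psi_\tau(t)=\max\{-\tau,\min\{t,\tau\}\}$. Let $G$ be the set of uncorrupted indices. Let $Z$ be the $n\times d$ matrix with rows $\Sigma^{-1/2}X_i$; it is \emph{standard Gaussian}, meaning that its entries are i.i.d.\ $\cN(0,1)$. A subscript $S$ restricts a matrix or vector to the rows in $S$.

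We take $c\le10^{-5}$, so that $201\eps\le1/400$ and $n\ge400d$. We use Cauchy--Schwarz in the form
\begin{equation}\label{eq:cs}
\sum_iv_iv_i^\top\preceq BI\quad\Longrightarrow\quad\Big\|\sum_ia_iv_i\Big\|^2\le B\sum_ia_i^2\quad\text{for all real }a_i .
\end{equation}

\section{Fast Regression from $d/\eps$ Gaussian Samples}\label{sec:proof}

\subsection{Concentration Inequalities}

\begin{fact}[{\cite[Theorem II.13]{DS01}}]\label{fact:sv}
Let $A$ be a standard Gaussian $m\times d$ matrix and $t\ge0$. With probability at least $1-e^{-t^2/2}$ we have $\|A\|\le\sqrt m+\sqrt d+t$. With probability at least $1-e^{-t^2/2}$ we have $\|Aw\|\ge(\sqrt m-\sqrt d-t)\|w\|$ for all $w$.
\end{fact}

\begin{fact}[{\cite[Example 2.11]{Wai19}}]\label{fact:jl}
Let $\Gamma\in\R^{d\times m}$ have i.i.d.\ $\cN(0,1/m)$ entries and fix $w\in\R^d$. Then $\frac12\|w\|^2\le\|\Gamma^\top w\|^2\le2\|w\|^2$ with probability at least $1-2e^{-m/32}$.
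\end{fact}

\begin{fact}[{Doob's inequality \cite[Section 4.4]{Dur19}}]\label{fact:doob}
Let $W_0,\dots,W_n$ be the partial sums of independent centered random vectors. Then $\Pr[\max_k\|W_k\|^2>\lambda]\le\E\|W_n\|^2/\lambda$ for all $\lambda>0$.
\end{fact}

\subsection{The Algorithm}

The first stage is the following filter, which we construct in Section~\ref{sec:filter}.

\begin{lemma}[Filter]\label{lem:filter}
Let $x_1,\dots,x_n\in\R^d$, $n>d$, satisfy $\sum_{i\in G}x_ix_i^\top\preceq I$ for an unknown set $G$ of size at least $(1-\eps)n$. In time $O(nd\log^4n)$ one can compute $T\subseteq[n]$ such that, with probability at least $0.98$,
\[
|T|\ge(1-200\eps)n\qquad\text{and}\qquad\sum_{i\in T}x_ix_i^\top\preceq32I .
\]
\end{lemma}

For $\theta\in\R^d$ let $r_i(\theta)=Y_i'-\ip{X_i',\theta}$, and let $q(\theta)$ be the $\lceil n/400\rceil$-th largest of $|r_1(\theta)|,\dots,|r_n(\theta)|$.

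\begin{algorithm}\label{alg:main}
Put $\Lambda=128L$, $K=\lceil32\Lambda/\mu\rceil$ and $J=\big\lceil\log_2\big(2+q(0)^2/(\eps\sigma^2)\big)\big\rceil$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:filter} to the vectors $X_i'/\sqrt{4Ln}$ to get $T$. Define a \emph{step} $\theta\mapsto\theta^+$ by
\[
\theta^+=\theta+\frac{g}{2\Lambda},\qquad g=\frac1n\sum_{i\in T}\psi_\tau(r_i(\theta))\,X_i',\qquad\tau=81\,q(\theta).
\]
\item Start from $\theta_0=0$ and run $J$ \emph{epochs}. An epoch computes $\theta_{t+1}=\theta_t^+$ for $0\le t<K$, and then replaces $\theta_0$ by $\frac1K\sum_{t<K}\theta_t$. Return the final $\theta_0$ as $\widehat\beta$.
\end{enumerate}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first collect all that we need to know about the clean sample.

\begin{lemma}\label{lem:reg}
With probability at least $0.97$, the following hold for all $u\in\R^d$, all $a\in\{0,1\}$, all $\tau\ge0$ and all $S\subseteq[n]$ with $|S|\ge0.99n$:
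\begin{align*}
&\textup{(R1)}\quad\sum_{i=1}^n\ip{X_i,u}^2\le4n\|u\|_\Sigma^2,
&&\textup{(R2)}\quad\sum_{i\in S}\big(\ip{X_i,u}+a\eta_i\big)^2\ge\frac n4\|u\|_\Sigma^2,\\
&\textup{(R3)}\quad\Big\|\frac1n\sum_{i=1}^n\psi_\tau(\eta_i)X_i\Big\|\le10\,\tau\sqrt{\eps L},
&&\textup{(R4)}\quad\sum_{i=1}^n\eta_i^2\le100\,n\sigma^2 .
\end{align*}
\end{lemma}

\begin{proof}
By Markov's inequality, (R4) fails with probability at most $0.01$. For the other three, condition on $\eta=(\eta_1,\dots,\eta_n)$, which does not change the law of $Z$. Fact~\ref{fact:sv} with $t=0.4\sqrt n$ gives $\|Z\|\le2\sqrt n$, which is (R1), except with probability $e^{-0.08n}$.

For (R2), fix $S$ and let $P$ be a matrix with $|S|-1$ orthonormal rows, all orthogonal to $\eta_S$. Then $PZ_S$ is standard Gaussian. So, except with probability $e^{-0.08n}$, every $w=\Sigma^{1/2}u$ satisfies
\[
\|Z_Sw+a\eta_S\|\ge\|PZ_Sw\|\ge\big(\sqrt{0.99n-1}-\sqrt d-0.4\sqrt n\big)\|w\|\ge\tfrac12\sqrt n\,\|w\| .
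\]
We take a union bound over the at most $(100e)^{n/100}\le e^{0.06n}$ sets $S$.

For (R3), order the indices so that $|\eta_1|\ge\dots\ge|\eta_n|$ and put $W_k=\sum_{i\le k}\sgn(\eta_i)X_i$. Since $\E\|W_n\|^2\le ndL\le n^2\eps L$, Fact~\ref{fact:doob} gives $\max_k\|W_k\|\le10n\sqrt{\eps L}$ except with probability $0.01$. This implies (R3), because
\[
\sum_{i=1}^n\psi_\tau(\eta_i)X_i=\int_0^\tau W_{k(t)}\,dt,\qquad\text{where }k(t)=|\{i:|\eta_i|>t\}| .
\]
The failure probabilities sum to at most $0.02+e^{-0.08n}+e^{-0.02n}\le0.03$.
\end{proof}

By (R1), the vectors given to the filter satisfy the hypothesis of Lemma~\ref{lem:filter}. Write $H=G\cap T$. With probability at least $0.95$, then, we have (R1)--(R4) together with
\begin{equation}\label{eq:T}
n-|H|\le201\eps n\le\frac n{400}\qquad\text{and}\qquad\frac1n\sum_{i\in T}X_i'X_i'^\top\preceq\Lambda I .
\end{equation}
The rest of the argument is deterministic. Its core is the next lemma, proved in Section~\ref{sec:step}.

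\begin{lemma}[One step]\label{lem:step}
Assume \textup{(R1)--(R4)} and \eqref{eq:T}, and let $c$ be small enough. For every $\theta\in\R^d$, the error $\rho=\|\theta-\beta\|_\Sigma$ satisfies
\begin{equation}\label{eq:q}
\rho/2\le q(\theta)\lesssim\sigma+\rho
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{eq:step}
\Lambda\|\theta^+-\beta\|^2\le\Lambda\|\theta-\beta\|^2-\frac{\rho^2}{16}+C\eps\kappa\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum \eqref{eq:step} over the $K$ steps of an epoch. By convexity, the average $\bar\theta$ of $\theta_0,\dots,\theta_{K-1}$ satisfies
\[
\|\bar\theta-\beta\|_\Sigma^2\le\frac1K\sum_{t<K}\|\theta_t-\beta\|_\Sigma^2
\le\frac{16\Lambda}{K}\|\theta_0-\beta\|^2+16C\eps\kappa\sigma^2
\le\frac12\|\theta_0-\beta\|_\Sigma^2+16C\eps\kappa\sigma^2 ,
\]
where we used $16\Lambda/K\le\mu/2$. After $J$ epochs,
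\[
\|\widehat\beta-\beta\|_\Sigma^2\le2^{-J}\|\beta\|_\Sigma^2+32C\eps\kappa\sigma^2 .
\]
Now apply \eqref{eq:q} at $\theta=0$. The lower bound on $q(0)$ gives $2^{-J}\|\beta\|_\Sigma^2\le4\eps\sigma^2$, which proves the error guarantee. The upper bound gives $J\lesssim\log\big((1+\|\beta\|_\Sigma/\sigma)/\eps\big)$. There are $JK=O(J\kappa)$ steps, and each takes time $O(nd)$ if $q(\theta)$ is found by linear-time selection.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

Write $u=\beta-\theta$, $q=q(\theta)$, $\tau=81q$ and $\psi=\psi_\tau$. Note that $r_i(\theta)=r_i(\beta)+\ip{X_i',u}$ for all $i$, and that $r_i(\beta)=\eta_i$ for $i\in G$.

\paragraph{Bounding the threshold.}
At least $n/400-\eps n\ge n/800$ indices $i\in G$ have $|r_i(\theta)|\ge q$. By (R4) and (R1),
\[
\frac{nq^2}{800}\le\sum_{i=1}^n\big(\eta_i+\ip{X_i,u}\big)^2\le200n\sigma^2+8n\rho^2 ,
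\]
which is the upper bound in \eqref{eq:q}. For the lower bound, let
\[
S=\big\{i\in H:\ |r_i(\theta)|\le q,\ \ |\ip{X_i,u}|\le40\rho\big\}.
\]
Each of the three requirements excludes at most $n/400$ indices, by \eqref{eq:T}, the definition of $q$, and (R1) respectively. So $|S|\ge0.99n$, and (R2) with $a=1$ gives $n\rho^2/4\le nq^2$. This proves \eqref{eq:q}. It also shows that $|\eta_i|\le q+40\rho\le\tau$ for $i\in S$. Hence on $S$ neither $r_i(\theta)$ nor $r_i(\beta)$ is changed by clipping.

Now split $g=b+\Delta$, where
\[
b=\frac1n\sum_{i\in T}\psi(r_i(\beta))X_i',\qquad
\Delta=\frac1n\sum_{i\in T}a_iX_i',\qquad a_i=\psi(r_i(\theta))-\psi(r_i(\beta)).
\]

\paragraph{Bounding the first term.}
We have
\[
b=\frac1n\sum_{i=1}^n\psi(\eta_i)X_i-\frac1n\sum_{i\notin H}\psi(\eta_i)X_i+\frac1n\sum_{i\in T\setminus G}\psi(r_i(\beta))X_i' .
\]
The first sum is bounded by (R3). The other two have at most $201\eps n$ terms each, with coefficients in $[-\tau,\tau]$. We apply \eqref{eq:cs} to them, using (R1) for the second and \eqref{eq:T} for the third. This gives $\|b\|\lesssim\tau\sqrt{\eps L}$. By \eqref{eq:q}, there is an absolute constant $C$ with
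\begin{equation}\label{eq:b}
9\|b\|^2/\mu\le C\eps\kappa\,(\sigma^2+\rho^2).
\end{equation}

\paragraph{Bounding the second term.}
Let $V=\frac1n\sum_{i\in T}a_i^2$. Since $\psi$ is nondecreasing and $1$-Lipschitz, $a_i\ip{X_i',u}\ge a_i^2$ for every $i$, corrupted or not. For $i\in S$ we have $a_i=\ip{X_i,u}$. Therefore
\begin{equation}\label{eq:V}
\ip{\Delta,u}\ge V,\qquad\|\Delta\|^2\le\Lambda V,\qquad V\ge\rho^2/4 ,
\end{equation}
where the second inequality follows from \eqref{eq:cs} and \eqref{eq:T}, and the third from (R2) with $a=0$.

\paragraph{Completing the proof.}
We have $\beta-\theta^+=u-g/(2\Lambda)$ and $\|u\|\le\rho/\sqrt\mu$. Expanding the square and using \eqref{eq:V},
\begin{align*}
\Lambda\|\beta-\theta^+\|^2-\Lambda\|u\|^2
&=-\ip{b+\Delta,u}+\frac{\|b+\Delta\|^2}{4\Lambda}\\
&\le-V+\frac{\|b\|\rho}{\sqrt\mu}+\frac{\|b\|^2+\Lambda V}{2\Lambda}
\ \le\ -\frac{\rho^2}8+\frac{\rho^2}{32}+\frac{9\|b\|^2}{\mu}.
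\end{align*}
The last inequality uses $xy\le x^2/32+8y^2$ and $2\Lambda\ge\mu$. If $c\le1/(32C)$, then \eqref{eq:b} turns this into \eqref{eq:step}.\qed

\subsection{Proof of Lemma~\ref{lem:filter}}\label{sec:filter}

Let $k=\lceil\log_2n\rceil$, $p=2k+1$ and $m=\lceil32\ln(400np^2)\rceil$. Starting from $T=[n]$, delete every $i$ with $\|x_i\|>1$. Then perform the following round $p^2$ times.
\begin{quote}
Let $M=\sum_{i\in T}x_ix_i^\top$. Draw a fresh $\Gamma$ as in Fact~\ref{fact:jl}, and compute $A=M^k\Gamma$ and the scores $s_i=\|A^\top x_i\|^2$. While $\sum_{i\in T}s_i>2\|A\|_F^2$, delete from $T$ one random index, chosen with probability proportional to its score.
\end{quote}
The matrices $M$ and $A$ and the scores stay fixed during a round. Multiplying a vector by $M$ takes time $O(nd)$ without forming $M$, and a deletion takes time $O(\log n)$ with a binary tree of partial sums of the scores. The total time is $O(p^2km\cdot nd)=O(nd\log^4n)$.

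\paragraph{Few indices are deleted.}
The hypothesis on $G$ implies that $\|x_i\|\le1$ for $i\in G$ and that $\sum_{i\in G}s_i\le\|A\|_F^2$. So each deletion, given the past, falls outside $G$ with probability at least $1/2$. At most $\eps n$ deletions can fall outside $G$, and hence the expected number of deletions is at most $2\eps n$. By Markov's inequality there are at most $200\eps n$ of them, with probability at least $0.99$.

\paragraph{The norm decreases.}
In each round, apply Fact~\ref{fact:jl} to the $n$ vectors $M^kx_i$ and the $d$ columns of $M^k$. All these estimates hold in all rounds with probability at least $1-4np^2e^{-m/32}\ge0.99$; assume they do. Let $T'$ be the set at the end of a round, and let $N=\sum_{i\in T'}x_ix_i^\top$. Then
\[
\tr(M^{p-1}N)=\sum_{i\in T'}\|M^kx_i\|^2\le2\sum_{i\in T'}s_i\le4\|A\|_F^2\le8\tr(M^{p-1}).
\]
If $w$ is a unit eigenvector of $N$ with eigenvalue $\lambda$, then Jensen's inequality and $N\preceq M$ give $w^\top M^{p-1}w\ge(w^\top Mw)^{p-1}\ge\lambda^{p-1}$. Multiplying by $\lambda$ and summing over an orthonormal eigenbasis shows that $\tr(N^p)\le\tr(M^{p-1}N)$. By H\"older's inequality and $d^{1/p}\le2$, we conclude that
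\[
\tr(N^p)\le8\tr(M^{p-1})\le16\,\tr(M^p)^{1-1/p}.
\]
In terms of $\Phi(M)=\frac1{16}\tr(M^p)^{1/p}$, this says $\Phi(N)\le\Phi(M)^{1-1/p}$. Initially $\Phi(M)\le\tr M\le n$. Since $(1-1/p)^{p^2}\le1/p$, the final matrix satisfies $\|N\|\le16\,\Phi(N)\le16\,n^{1/p}\le32$.\qed

\section{Conclusion}

For Gaussian covariates with $\eps\kappa\lesssim1$, one filtering pass followed by clipped gradient descent attains error $O(\sigma\sqrt{\eps\kappa})$ from $d/\eps$ samples in time $\tO(nd\kappa)$. Gaussianity was used only for (R1) and (R2). The condition $\eps\kappa\lesssim1$ was used only to absorb \eqref{eq:b} into the progress of a step. The low-degree lower bound of~\cite{ABCS26} is evidence that some such condition is necessary for efficient algorithms with $\tO(d)$ samples.

\appendix
\section{Truncated Fourth Moments}\label{app}

Our proof avoids the estimate~\cite[Theorem 5.4]{ABCS26}. For readers who need that estimate itself, we show that it too has a short proof and holds with $d/\eps$ samples. Bounding order statistics through norms of submatrices is a standard device in random matrix theory; see for example~\cite{ALPT10}.

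\begin{proposition}
Let $0<\eps\le1/2$ and $n\ge d/\eps$. With probability at least $0.9$, for every $u\in\R^d$ there is $S_u\subseteq[n]$ with $|S_u|\ge(1-\eps^2)n$ and
\[
\Big\|\frac1{|S_u|}\sum_{i\in S_u}\ip{X_i,u}^2X_iX_i^\top\Big\|\lesssim L\|u\|_\Sigma^2 .
\]
\end{proposition}

\begin{proof}
Put $h(k)=d/k+\ln(en/k)$. Apply Fact~\ref{fact:sv} with $t^2=10k\ln(en/k)$ to each of the at most $(en/k)^k$ sets $S$ of size $k$. Except with probability $\sum_{k\ge1}e^{-4k}<0.1$, we get $\|Z_S\|^2\lesssim|S|\,h(|S|)$ for all nonempty $S$.

Let $\|u\|_\Sigma=\|v\|_\Sigma=1$, and let $(a_k)$ and $(b_k)$ list the numbers $\ip{X_i,u}^2$ and $\ip{X_i,v}^2$ in decreasing order. The first $k$ terms of either list sum to $O(kh(k))$, so $a_k,b_k\lesssim h(k)$. Let $m=\lfloor\eps^2n\rfloor+1$, and let $S_u$ omit the indices of $a_1,\dots,a_{m-1}$. By the rearrangement inequality,
\begin{align*}
\sum_{i\in S_u}\ip{X_i,u}^2\ip{X_i,v}^2
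&\le a_m\sum_{k\le m}b_k+\sum_{k>m}a_kb_k\\
&\lesssim m\,h(m)^2+\sum_{k>m}h(k)^2
\lesssim\frac{d^2}m+\sum_{k=1}^n\ln^2\frac{en}k\lesssim n,
\end{align*}
since $d^2/m\le d^2/(\eps^2n)\le n$. The claim follows by homogeneity, because $|S_u|\ge n/2$ and $\|v\|_\Sigma^2\le L\|v\|^2$ for all $v$.
\end{proof}

\end{document}
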